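# A short proof of the existence and stability of standing waves for supercritical NLS with a partial confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellazzini, Boussaïd, Jeanjean and Visciglia proved that the focusing NLS on $\mathbb R^3$ with potential $x_1^2+x_2^2$ and power $7/3\le p<5$ has a nonempty, stable set of local energy minimizers at every small mass. We prove this without concentration-compactness. We centre an almost minimizer $u$ at a median of $|u|^{p+1}$ and compare it with two functions $\sqrt{1\pm g}\,u$ of the same mass. Adding their energies bounds the mass in the tails of $u$ explicitly. Compactness of all minimizing sequences then follows from Rellich's theorem.

## 1. Introduction

### The theorem

Write $x=(y,z)\in\mathbb R^2\times\mathbb R$, fix $7/3\le p<5$, and consider

$$
i\partial_t\psi+\Delta\psi-|y|^2\psi=-|\psi|^{p-1}\psi,\qquad \psi(0)=\varphi. \tag{1}
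$$

On $H=\{u\in H^1(\mathbb R^3;\mathbb C): |y|u\in L^2\}$ define

$$
A(u)=\int\big(|\nabla u|^2+|y|^2|u|^2\big),\qquad
P(u)=\frac1{p+1}\int|u|^{p+1},\qquad
E=\tfrac12A-P .
$$

The space $H$ is a Hilbert space with norm $\|u\|_H^2=A(u)+\|u\|_2^2$, and $\operatorname{dist}$ refers to this norm. For $r,\chi>0$ put

$$
S_r=\{u\in H:\|u\|_2=r\},\qquad B_\chi=\{u\in H:A(u)\le\chi^2\},
$$

$$
J=J_r^\chi=\inf_{S_r\cap B_\chi}E,\qquad
\mathcal M=\mathcal M_r^\chi=\{u\in S_r\cap B_\chi:E(u)=J\}.
$$

A *minimizing sequence* is a sequence $u_n\in S_r\cap B_\chi$ with $E(u_n)\to J$. We prove the main theorem of Bellazzini, Boussaïd, Jeanjean and Visciglia [2, Theorem 1] in the following form.

**Theorem.** *Let $7/3\le p<5$ and $\chi>0$. There is $r_0>0$ such that the following hold for all $0<r<r_0$.*

**(i)** *$S_r\cap B_\chi\ne\emptyset$.*

**(ii)** *After translations in $z$, every minimizing sequence has a subsequence converging in $H$ to an element of $\mathcal M$. In particular $\mathcal M\neq\emptyset$. Every $u\in\mathcal M$ satisfies*

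$$
A(u)<3r^2<\chi^2\qquad\text{and}\qquad A(u)<2r^2+C_p\,r^{p+1},
$$

*where $C_p$ depends only on $p$. If $\chi>\sqrt2$, then $\mathcal M\subset B_{\chi r}$.*

**(iii)** *$\mathcal M$ is stable: for every $\varepsilon>0$ there is $\delta>0$ such that, if $\operatorname{dist}(\varphi,\mathcal M)<\delta$, then the solution of (1) is global and $\sup_{t\in\mathbb R}\operatorname{dist}(\psi(t),\mathcal M)<\varepsilon$.*

The minimizers lie in the interior of $B_\chi$. They are therefore critical points of $E$ on $S_r$ and give standing waves $e^{-i\lambda t}u$.

**A correction.** In the arXiv version of [2], the assertion $\emptyset\ne\mathcal M\subset B_{\chi r}$ is made for every $\chi>0$. It is false for $\chi\le\sqrt2$: identity (3) below gives $A>2r^2$ on $S_r$, so $S_r\cap B_{\chi r}$ is then empty. We prove the inclusion for every $\chi$ for which it can hold. We prove all the other assertions, and the substitute $\mathcal M\subset B_{\sqrt3\,r}$, for every $\chi>0$.

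### Previous proofs

The difficulty is the loss of compactness in the $z$ direction. The proof in [2] first shows that $J<r^2$, and then adapts Lions's concentration-compactness method [10] in three steps.

1. A lemma of Lieb–Lions type [9, 10], proved by summing Gagliardo–Nirenberg inequalities over slabs, gives a nonzero weak limit after translations. See [2, Lemma 3.4], and [12, Lemma 5] for a variant.
2. The localized problems at different masses are compared, giving $r^2J_s^\chi<s^2J_r^\chi$ for small $r<s$ and hence strict subadditivity [2, Lemma 3.5].
3. The energy is split by the Brezis–Lieb lemma [3]. Passing to the limit in the mass of the remainder and using step 2 shows that no mass is lost.

Later work obtains further information with more machinery. For $p>7/3$, Jeanjean and Song [8] construct a minimizer and a second solution in an explicit range of masses, using approximation on balls, symmetry and a Liouville theorem. For stability of the set of minimizers they refer to [2] and to work of Song and Yan. Hong and Jin [7] prove uniqueness and orbital stability in the cubic case by dimension reduction; see also Song and Hajaiej [13]. Zhong [14] proves orbital stability of individual waves near the bottom of the spectrum by Lyapunov–Schmidt reduction and spectral analysis of the linearization. For the theorem above, the simplest earlier proof I know is the three-step argument of [2].

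### What is new

Steps 1–3 are replaced by a single inequality, Lemma 2, whose proof uses only the product rule and the convexity of $s\mapsto s^{(p+1)/2}$. It excludes vanishing and dichotomy at once. Thus the proof needs no Lieb–Lions lemma, no Brezis–Lieb lemma and no information on how $J_r^\chi$ depends on $r$. It also uses no rearrangement, Euler–Lagrange equation or spectral decomposition. The translations are specified in advance, and the tightness estimate is quantitative.

The preliminary estimates in Section 2 are condensed versions of those in [2]. Section 5 is the Cazenave–Lions argument [5], written out so as to include global existence. The equality in (7) is the IMS localization formula [6, Theorem 3.2]. The idea of excluding dichotomy by second-order variations, rather than by subadditivity, appears in the work of Lopes; see [11]. I have not found Lemma 2 in the literature. The separate results of [2] on symmetry and the ground-state property (Theorems 2 and 3 there) are not treated here.

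### Results used without proof

Besides elementary facts about weak convergence and Sobolev spaces, we use three standard results.

* **Rellich's theorem.** A weakly convergent sequence in $H^1(\mathbb R^3)$ converges in $L^2$ on bounded sets.

* **The Gagliardo–Nirenberg inequality.** There is $K=K(p)$ such that, for all $u\in H$,
$$
P(u)\le K\,\|u\|_2^{(5-p)/2}A(u)^{(3p-3)/4}. \tag{2}
$$
In particular $H$ embeds in $L^{p+1}$, and $A$, $P$, $E$ are Lipschitz on bounded subsets of $H$.

* **Local well-posedness** ([4, Theorem 9.2.6]; see also [1]). For $\varphi\in H$, problem (1) has a unique maximal solution, continuous in time with values in $H$. It conserves $\|\psi(t)\|_2$ and $E(\psi(t))$, and it is global if it stays bounded in $H$. As in [2], this is needed only for (iii).

## 2. Preliminary estimates

Integration by parts gives $\int y\cdot\nabla_y|u|^2=-2\|u\|_2^2$, first for $u\in C_c^\infty$ and then by density for $u\in H$. Hence

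$$
A(u)=2\|u\|_2^2+\|\nabla_yu+yu\|_2^2+\|\partial_zu\|_2^2 . \tag{3}
$$

A nonzero $L^2$ function cannot be independent of $z$, so $A>2r^2$ on $S_r$.

Since $p<5$, we can choose $r_0>0$ with

$$
3r_0\le\chi,\qquad K\,r_0^{(5-p)/2}\chi^{(3p-7)/2}\le\tfrac16 .
$$

If $\chi>\sqrt2$, we also require $54K r_0^{p-1}\le\chi^2-2$. This last condition is used only for the inclusion $\mathcal M\subset B_{\chi r}$.

Since $3p-7\ge0$, inequality (2) gives $P(u)\le A(u)/6$ whenever $u\in B_\chi$ and $\|u\|_2\le r_0$. Therefore

$$
A(u)\le3E(u)\qquad\text{if } u\in B_\chi\text{ and }\|u\|_2\le r_0. \tag{4}
$$

From now on $r\in(0,r_0)$ is fixed.

**Lemma 1.** *$S_r\cap B_\chi\neq\emptyset$ and $0\le J<r^2$.*

*Proof.* For $0<\mu\le1$ let

$$
w_\mu(y,z)=r\,\pi^{-3/4}\mu^{1/4}e^{-(|y|^2+\mu z^2)/2}.
$$

Then $w_\mu\in S_r$, and (3) gives $A(w_\mu)=(2+\mu/2)r^2<\chi^2$. By scaling in $z$,

$$
E(w_\mu)=r^2+\tfrac14\mu r^2-\mu^{(p-1)/4}P(w_1).
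$$

This is less than $r^2$ for small $\mu$, because $(p-1)/4<1$. Finally, $J\ge0$ by (4). ∎

This proves (i).

## 3. The tail inequality

Call $u\in H$ *centred* if

$$
\int_{z<0}|u|^{p+1}=\int_{z>0}|u|^{p+1}.
$$

By the intermediate value theorem, every $u\in H$ has a centred translate in $z$.

The idea is as follows. Suppose a centred function has some mass far to the right. We can transfer mass from left to right, or from right to left, by multiplying by a slowly varying factor. On averaging over these two moves, $A$ hardly changes, while $P$ increases by convexity. So one of the two moves lowers the energy.

**Lemma 2.** *Let $u\in S_r\cap B_\chi$ be centred, with $E(u)<r^2$. Then for every $R\ge1$,*

$$
\left(\frac1{r^2}\int_{|z|>R}|u|^2\right)^{2}\le\frac{128\,\big(E(u)-J\big)+8r^2R^{-2}}{r^2-E(u)} . \tag{5}
$$

*Proof.* Let $f(z)$ equal $0$ for $z\le0$, $z/R$ for $0\le z\le R$, and $1$ for $z\ge R$. Set

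$$
\theta=\frac1{r^2}\int f|u|^2\in[0,1],\qquad
g=\frac{f-\theta}2,\qquad
a_\pm=\sqrt{1\pm g},\qquad
u_\pm=a_\pm u . \tag{6}
$$

We have $|g|\le\frac12$ and $|g'|\le\frac1{2R}$. So the functions $a_\pm$ are bounded and Lipschitz, with

$$
|a_\pm'|^2=\frac{|g'|^2}{4(1\pm g)}\le\frac1{8R^2}.
$$

Thus $u_\pm\in H$. Since $\int g|u|^2=0$, both $u_+$ and $u_-$ belong to $S_r$.

*The quadratic term.* From $a_+^2+a_-^2=2$ we get $a_+a_+'+a_-a_-'=0$. The cross terms in $|\nabla u_+|^2+|\nabla u_-|^2$ therefore cancel, and

$$
A(u_+)+A(u_-)=2A(u)+\int\big(|a_+'|^2+|a_-'|^2\big)|u|^2\le2A(u)+\frac{r^2}{4R^2}. \tag{7}
$$

By (4), $A(u)<3r^2$, so the right side is less than $7r^2<\chi^2$. Hence $u_\pm\in S_r\cap B_\chi$, and $E(u_\pm)\ge J$.

*The nonlinear term.* Let $q=(p+1)/2\ge5/3$ and $h(s)=(1+s)^q+(1-s)^q$ for $|s|<1$. Then $h(0)=2$, $h'(0)=0$ and

$$
h''(s)=q(q-1)\big[(1+s)^{q-2}+(1-s)^{q-2}\big]\ge1,
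$$

because $q(q-1)>1$ and one of the two terms in the bracket is at least $1$. Hence $h(s)\ge2+s^2/2$. On the half-space $\{z<0\}$ we have $g=-\theta/2$, and this half-space carries half of $P(u)$. Therefore

$$
P(u_+)+P(u_-)=\frac1{p+1}\int h(g)\,|u|^{p+1}\ge2P(u)+\frac{\theta^2}{16}P(u). \tag{8}
$$

*Conclusion.* By (7) and (8),

$$
2J\le E(u_+)+E(u_-)\le2E(u)+\frac{r^2}{8R^2}-\frac{\theta^2}{16}P(u).
$$

By (3), $P(u)=\frac12A(u)-E(u)\ge r^2-E(u)>0$. Using the definition of $\theta$ in (6), we obtain

$$
\left(\frac1{r^2}\int_{z>R}|u|^2\right)^2\le\theta^2\le\frac{32\,\big(E(u)-J\big)+2r^2R^{-2}}{r^2-E(u)} .
$$

Applying this to $u(y,-z)$ gives the same bound for the region $z<-R$. The two bounds together give (5). ∎

## 4. Compactness: proof of (ii)

Let $(u_n)$ be a minimizing sequence. By Lemma 1 we may assume $E(u_n)<r^2$ for all $n$. After translations in $z$ we may assume that each $u_n$ is centred. The sequence is bounded in $H$, so a subsequence converges weakly in $H$ to some $u$.

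Let $Q_R=\{|y|\le R,\ |z|\le R\}$ with $R\ge1$. We have $\int_{|y|>R}|u_n|^2\le A(u_n)/R^2\le\chi^2/R^2$. Together with Rellich's theorem and (5), this gives

$$
\int_{Q_R}|u|^2=\lim_{n\to\infty}\int_{Q_R}|u_n|^2\ \ge\ r^2-\frac{\chi^2}{R^2}-\frac{\sqrt8\,r^3}{R\sqrt{r^2-J}} .
$$

Letting $R\to\infty$ yields $\|u\|_2\ge r$. Since $u_n\rightharpoonup u$ and $\|u_n\|_2=r$, it follows that $u_n\to u$ in $L^2$. By (2) applied to $u_n-u$, the convergence also holds in $L^{p+1}$, so $P(u_n)\to P(u)$.

Since $A$ is weakly lower semicontinuous, $u\in S_r\cap B_\chi$ and

$$
J\le E(u)\le\lim_{n\to\infty} E(u_n)=J.
$$

Hence $u\in\mathcal M$ and $A(u_n)\to A(u)$. Weak convergence and convergence of the norms give $u_n\to u$ in $H$.

Now let $u$ be any element of $\mathcal M$. By (4) and Lemma 1, $A(u)\le3J<3r^2<\chi^2$. Then (2) and $3^{(3p-3)/4}<27$ give

$$
A(u)=2J+2P(u)<2r^2+54K\,r^{p+1}.
$$

If $\chi>\sqrt2$, the right side is at most $\chi^2r^2$ by the choice of $r_0$, so $u\in B_{\chi r}$. ∎

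## 5. Stability: proof of (iii)

First let $\psi$ be a solution whose initial datum satisfies

$$
\|\varphi\|_2<r_0,\qquad A(\varphi)<\chi^2,\qquad E(\varphi)<r^2. \tag{9}
$$

By the conservation laws and (4), at any time at which $A(\psi(t))\le\chi^2$ we have $A(\psi(t))<3r^2<\chi^2$. So the continuous function $t\mapsto A(\psi(t))$ starts below $\chi^2$ and never takes that value. Consequently $A(\psi(t))<3r^2$ throughout the interval of existence, and $\psi$ is global.

Suppose (iii) fails for some $\varepsilon>0$. Then there are data $\varphi_n$ with $\operatorname{dist}(\varphi_n,\mathcal M)\to0$ whose solutions $\psi_n$ violate its conclusion. The set $\mathcal M$ is bounded, and $A$ and $E$ are Lipschitz on bounded sets, so

$$
\|\varphi_n\|_2\to r,\qquad \limsup_{n\to\infty} A(\varphi_n)\le3r^2,\qquad E(\varphi_n)\to J<r^2 .
$$

Thus (9) holds for large $n$. For such $n$ the solution $\psi_n$ is global, so there must be times $t_n$ with

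$$
\operatorname{dist}(\psi_n(t_n),\mathcal M)\ge\varepsilon/2. \tag{10}
$$

Put $v_n=r\,\psi_n(t_n)/\|\varphi_n\|_2\in S_r$. Since $A(\psi_n(t_n))<3r^2$ and $\|\varphi_n\|_2\to r$, we have $v_n\in B_\chi$ for large $n$, and $\|v_n-\psi_n(t_n)\|_H\to0$. Conservation of energy then gives $E(v_n)\to J$, so $(v_n)$ is a minimizing sequence.

The set $\mathcal M$ and the norm of $H$ are invariant under translations in $z$. Hence (ii) gives $\operatorname{dist}(v_n,\mathcal M)\to0$ along a subsequence. This contradicts (10) and completes the proof of the theorem. ∎
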